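\documentclass[a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{No closed orientable 3-manifold has treewidth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the closed orientable 3-manifolds that have a triangulation whose
face pairing graph has treewidth at most three. They are the connected sums of
graph manifolds built from genus zero pieces along a tree, and all of them have
treewidth at most two. The value three therefore never occurs, and every closed
orientable hyperbolic 3-manifold has treewidth at least four. Using these results
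we determine the treewidth of every closed orientable 3-manifold that is Seifert
fibred, has Sol geometry, or has Heegaard genus two.
\end{abstract}

\section{Introduction}

Many hard problems about a triangulated 3-manifold can be solved quickly when
the face pairing graph of the triangulation has small treewidth
\cite{burton-downey,bms}. Since one manifold has many triangulations, we would
like to know how small this treewidth can be made. The least possible value is
called the \emph{treewidth of the manifold}, and is written $\tw(M)$.

Upper bounds for $\tw(M)$ come from constructions. Lower bounds are harder,
because they must hold for infinitely many triangulations at once. Husz\'ar,
Spreer and Wagner \cite{hsw} bound the treewidth of an irreducible non-Haken
manifold from below in terms of its Heegaard genus, and Husz\'ar and Spreer
\cite{hs-jsj} give bounds in terms of a sufficiently complicated JSJ
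decomposition. These results show that treewidth is unbounded, but they lose
constant factors and say little about small manifolds.

Exact values are studied by Husz\'ar and Spreer in \cite{hs}. They prove that
the closed orientable manifolds of treewidth at most one are those of Heegaard
genus at most one, together with $\mathrm{SFS}(S^2:(2,1),(2,1),(2,-1))$. They
also show that orientable Seifert fibred spaces over the sphere or over a
non-orientable surface have treewidth at most two. In this way they find the
treewidth of $4\,889$ of the $4\,979$ manifolds in their 10-tetrahedron census.
They leave open whether the other 90 have treewidth above two, and to our
knowledge no classification beyond treewidth one has been given.

In this paper we obtain the following results.
\begin{itemize}
\item We classify the closed orientable 3-manifolds of treewidth two.
\item We prove that no closed orientable 3-manifold has treewidth three.
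\item We prove that every closed orientable hyperbolic 3-manifold has treewidth
at least four, and that this bound is sharp.
\item We compute the treewidth of all closed orientable Seifert fibred spaces,
Sol manifolds and manifolds of Heegaard genus two. For instance, the 3-torus
and the Weeks manifold both have treewidth exactly four.
\end{itemize}

The new work lies in the lower bound, for which we glue a triangulation together
one or two faces at a time and follow the boundary surface. Related
decompositions appear in \cite{hsw}, and in the work of Martelli and Petronio on
spines \cite{mp9}. We rely throughout on the fact that a partially built vertex
link has genus zero, which Burton \cite{burton-uf} uses to rule out a subgraph
of face pairing graphs. We also use the crushing procedure of Jaco and
Rubinstein \cite{jr0}, whose effect on face pairing graphs is described by Maria
and Purcell \cite{maria-purcell}. No computer search is involved.

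Section~\ref{s-overview} states the classification and outlines its proof.
Section~\ref{s-prelim} collects preliminary results on graphs, crushing and
handle additions. The lower bound is proven in Section~\ref{s-track}, and the
matching constructions are given in Section~\ref{s-construct}. In
Section~\ref{s-results} we apply the classification to particular families of
manifolds.

\section{Overview of the Classification} \label{s-overview}

All 3-manifolds in this paper are compact and orientable, and are connected
unless stated otherwise. A \emph{triangulation} $\tri$ of a closed 3-manifold is
a finite set of tetrahedra whose faces are glued affinely in pairs. It need not
be a simplicial complex. Its \emph{face pairing graph} $\Gamma(\tri)$ is the
4-valent multigraph with a node for each tetrahedron and an arc for each gluing.
We use the words node and arc for graphs, and vertex and edge for
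triangulations.

A \emph{tree decomposition} of a graph is a collection of sets of nodes, called
bags, that is indexed by a tree. The ends of each arc must share a bag, and the
bags containing any given node must form a non-empty subtree. The
\emph{treewidth} is the least $k$ for which there is a tree decomposition with
all bags of size $\leq k+1$. We also need a second measure of width, known as
congestion or carving-width \cite{seymour-thomas}.

\begin{defn}[Congestion]
Partition the nodes of a graph into singletons, and merge two parts at a time
until one part remains. The graph has \emph{congestion $\leq k$} if this can be
done so that every part that arises has at most $k$ arcs leaving it, counted
with multiplicity.
\end{defn}

We now describe the manifolds in the classification. Let $P$ denote the sphere
with three holes, and let $I=[0,1]$. For a 3-manifold $X$, let $\widehat X$ be
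the result of filling each boundary sphere with a ball. If $\gamma$ is a simple
closed curve in $\partial X$, let $X[\gamma]$ be the result of attaching a
2-handle along $\gamma$.

\begin{defn}[Arborescent Manifold]
A \emph{tree manifold} is formed from copies of $D^2\times S^1$ and
$P\times S^1$ by gluing some of their boundary tori in pairs, where the pattern
of gluings is a tree. A 3-manifold $X$ is \emph{arborescent} if $\widehat X$ is
a connected sum of tree manifolds.
\end{defn}

The following properties will be used often.
\begin{enumerate}[({A}1)]
\item If two disjoint arborescent manifolds are glued along one boundary sphere
or torus, the result is arborescent.
\item Attaching 2-handles to an arborescent manifold gives an arborescent
manifold. Indeed, up to boundary spheres, each 2-handle either does nothing or
performs a Dehn filling.
\item A Seifert fibred space whose base surface is planar or non-orientable is
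arborescent. Here we count the sphere as planar. For non-orientable bases,
recall that the orientable circle bundle over the M\"obius band also fibres over
the disc.
\end{enumerate}

\begin{theorem} \label{t-main}
For a closed orientable 3-manifold $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\tw(M)\leq 2$;
\item $\tw(M)\leq 3$;
\item $M$ has a triangulation whose face pairing graph has congestion $\leq 4$;
\item $M$ is arborescent.
\end{enumerate}
\end{theorem}

Clearly (i) implies (ii). The implication from (ii) to (iii) is
Lemma~\ref{l-cong}, and the implication from (iv) to (i) is part of
Lemma~\ref{l-trees}. The main task is to show that (iii) implies (iv), which is
Theorem~\ref{t-lower}. Its proof has three stages.
\begin{enumerate}
\item We simplify the triangulation, and order its gluings so that each
component built along the way has at most four unglued faces.
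\item The boundaries of these components give spheres and tori in $M$. We show
that they cut $M$ into arborescent pieces.
\item We show that the pieces are arranged in a tree.
\end{enumerate}
The last two stages depend on the vertex links being spheres. Some such
condition is needed, since the hyperbolic figure eight knot complement has an
ideal triangulation with only two tetrahedra.

\section{Preliminary Results} \label{s-prelim}

\subsection{Face Pairing Graphs}

\begin{lemma} \label{l-cong}
A connected 4-valent multigraph of treewidth $\leq 3$ has congestion $\leq 4$.
\end{lemma}

\begin{proof}
We maintain a partition into connected parts, each with at most four arcs
leaving it. Suppose there are at least two parts. Contract each part to a node
and delete all loops. The resulting graph is a minor of the original, so it has
treewidth $\leq 3$, and therefore some node has at most three distinct
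neighbours. All degrees are even, so this node either has degree two or meets a
multiple arc. In the first case merge it with any neighbour, and in the second
case merge along the multiple arc. The new part has at most $2+4-2$ or $4+4-4$
arcs leaving it.
\end{proof}

A \emph{partial triangulation} consists of all the tetrahedra of $\tri$ with
only some of the gluings carried out. Each of its components has an even number
of unglued faces.

\begin{defn}[Steps]
A \emph{single step} carries out one gluing. A \emph{double step} takes two
different components with four unglued faces each, and carries out two gluings
between them.
\end{defn}

\begin{lemma} \label{l-steps}
If $\Gamma(\tri)$ has congestion $\leq 4$, then $\tri$ can be built by a
sequence of steps so that, after each step, every component has at most four
unglued faces.
\end{lemma}

\begin{proof}
First carry out the gluings that correspond to loops. Then follow the merges in
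the definition of congestion, and whenever two parts $A$ and $B$ are merged,
carry out all gluings between them. Just before this, each of $A$ and $B$ has at
most four unglued faces.

A single step can only break the bound if it joins two components with four
unglued faces each, and it never creates such a component from smaller ones.
Single steps therefore suffice unless $A$ and $B$ are both connected with four
unglued faces. In this case at least two arcs join $A$ to $B$. We begin with a
double step, and the remaining gluings are single steps within one component.
\end{proof}

\subsection{Crushing}

A closed triangulation is \emph{0-efficient} if its only normal spheres are
vertex links. We use the following results from the literature, in which $\tri$
triangulates a closed orientable manifold $M$.

\begin{theorem} \label{t-crush}
\begin{enumerate}[(i)]
\item If $\tri$ is not 0-efficient, then crushing a normal sphere that is not a
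vertex link gives a triangulation $\tri'$ with fewer tetrahedra, which may be
empty or disconnected. The manifold $M$ is a connected sum of the components of
$\tri'$ and copies of $S^3$, $S^2\times S^1$, $\mathbb{R}P^3$ and $L(3,1)$
\cite{jr0,burton-crush}.
\item The graph $\Gamma(\tri')$ is an immersion of $\Gamma(\tri)$. That is, its
nodes are nodes of $\Gamma(\tri)$, and its arcs correspond to arc-disjoint paths
in $\Gamma(\tri)$ \cite[Section~3]{maria-purcell}.
\item If $\tri$ is 0-efficient then $M$ is irreducible. If in addition
$M\neq S^3$, then no edge of $\tri$ bounds an embedded disc in $M$
\cite[Section~5]{jr0}.
\end{enumerate}
\end{theorem}

Passing to an immersion does not increase congestion, since we may restrict the
sequence of merges to the surviving nodes. The four manifolds named in~(i) are
arborescent. Induction on the number of tetrahedra therefore gives the
following.

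\begin{corollary} \label{c-reduce}
To prove that (iii) implies (iv) in Theorem~\ref{t-main}, it suffices to treat
0-efficient triangulations of manifolds other than $S^3$.
\end{corollary}

\subsection{Short Curves on Genus Two Surfaces}

The next two lemmas are of a kind familiar from the study of genus two Heegaard
splittings (compare \cite{kobayashi}). We prove the exact forms that we need. In
each of them $S$ is the genus two boundary component of $H$, and
$\gamma\subset S$ is an essential simple closed curve. The boundary of
$H[\gamma]$ then consists of tori.

\begin{lemma} \label{l-onetorus}
Let $H$ be obtained from $T^2\times I$ by attaching a 1-handle to
$T^2\times\{1\}$, and let $D$ be the cocore of this handle. If $\gamma$ meets
$\partial D$ in at most two points, then $H[\gamma]$ is arborescent.
\end{lemma}

\begin{proof}
Isotope $\gamma$ to meet $\partial D$ minimally. We refer to the two attaching
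discs of the 1-handle as its feet.

Suppose $\gamma$ misses $D$. Then $(T^2\times I)[\gamma]$ is a punctured solid
torus or a punctured $T^2\times I$. Since $\gamma$ is essential in $S$, at least
one foot lies on the boundary sphere. Attaching the 1-handle fills the puncture
and forms a connected sum with either a solid torus or $S^2\times S^1$.

If $\gamma$ meets $\partial D$ once then the two handles cancel, and
$H[\gamma]=T^2\times I$.

Suppose $\gamma$ crosses $D$ twice in opposite directions. It then leaves two
arcs in $T^2$, one with both ends on the first foot and one with both ends on
the second. Closing these across the feet gives disjoint simple closed curves
$a$ and $b$. If $a$ bounded a disc, then by minimality this disc would contain
the second foot and hence $b$. But then $b$ would bound a smaller disc missing
the first foot, contrary to minimality. So $a$ is essential, likewise $b$ is
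essential, and the two curves are parallel. The two handles together form a
thickened annulus that joins a neighbourhood of $a$ to a neighbourhood of $b$.
Hence $H[\gamma]$ is a circle bundle over an annulus with a band attached to one
boundary circle. This base is $P$ or a M\"obius band with a hole, and (A3)
applies.

Finally, suppose $\gamma$ crosses $D$ twice in the same direction. Both arcs now
run from one foot to the other, and they join across the feet to form a simple
closed curve $c\subset T^2$. Let $A$ be an annular neighbourhood of $c$ that
contains the feet. The union of $A\times[\frac12,1]$ and the two handles is a
solid torus, because $\gamma$ meets a disc transverse to one of its two arcs
exactly once. The annulus $A\times\{\frac12\}$ winds twice around this solid
torus. If $c$ is essential in $T^2$, then $H[\gamma]$ is Seifert fibred over an
annulus with one exceptional fibre. Otherwise $H[\gamma]$ is
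$(T^2\times I)\#\mathbb{R}P^3$.
\end{proof}

\begin{lemma} \label{l-twotori}
Let $H$ be the boundary connected sum of two copies of $T^2\times I$ along a
disc $D$. If $\gamma$ meets $\partial D$ in at most four points, then
$H[\gamma]$ is arborescent.
\end{lemma}

\begin{proof}
Again isotope $\gamma$ to meet $\partial D$ minimally. If it misses $D$, then
$H[\gamma]$ is the connected sum of $T^2\times I$ with either a solid torus or a
second $T^2\times I$.

Otherwise $\partial D$ cuts $S$ into two one-holed tori, and $\gamma$ meets each
in one or two essential arcs. Two disjoint essential arcs in a one-holed torus
are either parallel or have interleaved endpoints. If the endpoints were
interleaved on both sides, then both sides would pair the four points in the
same way and $\gamma$ would be disconnected. So on one side $S'$ all arcs of
$\gamma$ are parallel.

Choose a simple closed curve $b\subset S'$ that is parallel to these arcs and
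disjoint from $\gamma$. Choose another, $m\subset S'$, that meets $b$ once and
meets each arc once. Fill the boundary torus of $H$ behind $S'$ with a solid
torus so that $m$ bounds a disc, and call the result $H'$. Then $H'$ and
$\gamma$ satisfy the conditions of Lemma~\ref{l-onetorus}, so $H'[\gamma]$ is
arborescent.

We recover $H[\gamma]$ from $H'[\gamma]$ by drilling out the core of the
filling. This core is parallel to $b$, which lies in a boundary torus of
$H'[\gamma]$. The drilling can therefore be done within a collar of that torus.
It turns the collar into $P\times S^1$ or $(T^2\times I)\#(D^2\times S^1)$, and
the result follows from (A1).
\end{proof}

\section{Tracking Partial Triangulations} \label{s-track}

This section is devoted to the following result.

\begin{theorem} \label{t-lower}
Let $\tri$ be a triangulation of a closed orientable 3-manifold $M$. If
$\Gamma(\tri)$ has congestion $\leq 4$, then $M$ is arborescent.
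\end{theorem}

By Corollary~\ref{c-reduce} we assume throughout that $\tri$ is 0-efficient and
that $M\neq S^3$. In particular, $M$ contains no non-separating sphere. We fix a
sequence of steps as in Lemma~\ref{l-steps}. In Section~\ref{s-surfaces} we cut
$M$ into pieces, in Sections~\ref{s-single} and~\ref{s-double} we identify these
pieces, and in Section~\ref{s-assemble} we put them back together.

\subsection{Surfaces and Vertex Links} \label{s-surfaces}

Let $E$ be a set of gluings. The unglued faces of the corresponding partial
triangulation form a closed triangulated surface $B(E)$. Two sides of these
faces are joined if we can walk from one to the other around an edge, passing
only through glued faces. No further vertices are identified in $B(E)$.

We embed these surfaces in $M$ as follows. Let $V$ be a union of small balls
around the vertices of $\tri$, and let $L=\partial V$ be the union of the vertex
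links. The closure $M^\circ$ of $M\setminus V$ has a 0-handle for each
tetrahedron, a 1-handle for each gluing and a 2-handle for each edge. Take all
0-handles, the 1-handles for the gluings in $E$, and the 2-handles for those
edges whose faces are all glued by $E$. The frontier of this union in $M^\circ$
is a copy of $B(E)$ with a disc removed around each vertex. Its boundary circles
lie in $L$, and we call them \emph{vertex circles}.

Given an increasing sequence $\emptyset=E_0\subset E_1\subset\dots\subset E_m$
that ends with all gluings, thicken these unions slightly so that their
frontiers are disjoint. The vertex circles are then disjoint, so they bound
disjoint \emph{vertex discs} in $V$. Adding these discs gives disjoint closed
surfaces $B(E_j)\subset M$. They are orientable, being boundaries of
submanifolds of $M$. They cut $M$ into \emph{pieces}. The pieces inside $B(E_0)$
are balls, and every other piece lies between $B(E_{j-1})$ and $B(E_j)$ for
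some~$j$.

The vertex circles cut $L$ into \emph{regions}. Since $L$ is a union of spheres,
every circle separates its component, and we obtain the following.

\begin{lemma} \label{l-forest}
The graph with a node for each region and an arc for each vertex circle is a
forest.
\end{lemma}

Our assumption of 0-efficiency enters the local arguments through the next
lemma.

\begin{lemma} \label{l-loops}
Every edge of $B(E)$ that is a loop is essential in $B(E)$. In particular, a
sphere component has no loops, and no triangle of $B(E)$ has two of its sides
joined to each other.
\end{lemma}

\begin{proof}
Such a loop consists of an arc in $M^\circ$ that is parallel to an edge $e$ of
$\tri$, together with an arc in a vertex disc. Any arc in a properly embedded
disc in a ball is unknotted, so the loop is isotopic in $M$ to $e$. If it
bounded a disc in $B(E)$, then $e$ would bound an embedded disc, contrary to
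Theorem~\ref{t-crush}(iii). If two sides of a triangle in an orientable surface
are joined, then the third side is a loop that bounds a disc.
\end{proof}

Note also that a closed connected orientable surface with at most four triangles
is a sphere or a torus, and that a torus with $2k$ triangles has $k$ vertices.

Now let $X$ be a piece between $B(E_{j-1})$ and $B(E_j)$. Its boundary
components in $B(E_{j-1})$ are its \emph{old surfaces}, and the others are its
\emph{new surfaces}. Let $H\subset X$ consist of a collar on the old surfaces,
together with the 1-handles for the gluings that take place in $X$. Let $S$ be
the boundary component of $H$ that is not an old surface. Each 1-handle is a
thickened truncated triangle, and it meets $L$ in three bands, one for each
corner.

\begin{defn}[Corner Graph]
The \emph{corner graph} of $X$ has a node for each vertex of the old surfaces.
For each gluing in $X$ it has three arcs, which join the corners of one triangle
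to the corresponding corners of the other.
\end{defn}

Let $R\subset S$ be the union of the corner bands and the copies in $S$ of the
old vertex discs. The corner graph embeds in $R$ as a spine, and each of its
arcs crosses the cocore of its 1-handle once. The components of the corner graph
correspond to the regions that lie in $X$.

\begin{lemma} \label{l-handles}
The surface $R$ is planar, and $\widehat X$ is obtained from $H$ by attaching
2-handles along all components of $\partial R$ and then filling all boundary
spheres. The result is the same if we also attach 2-handles along further
disjoint curves in the interior of $R$.
\end{lemma}

\begin{proof}
The vertex discs cut $V$ into balls, one for each region. Apart from collars,
the rest of $X$ outside $H$ consists of some of these balls, along with the
2-handles for edges that are completed by the new gluings. Each such ball is
bounded by one component of $R$ together with discs. These discs are new vertex
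discs and ends of the 2-handles just mentioned, and their boundaries are the
components of $\partial R$. This proves the first statement. Once the 2-handles
along $\partial R$ are attached, each component of $R$ lies in a boundary
sphere. Any further 2-handle along $R$ merely divides such a sphere in two.
\end{proof}

If $X$ contains no gluing then it is a product. The products that arise from our
steps are $S^2\times I$ and $T^2\times I$, which are arborescent. We turn now to
the remaining pieces.

\subsection{Single Steps} \label{s-single}

\begin{lemma} \label{l-one}
Suppose that $X$ contains just one gluing, and that its old surfaces are spheres
or tori.
\begin{enumerate}[(i)]
\item If $S$ has genus $\leq 1$, or if the corner graph has a cycle of length
one or two, then $X$ is arborescent.
\item Suppose that $X$ has two old surfaces. If the corner graph is a forest,
then $X$ has just one new surface. Otherwise the corner graph has a cycle of
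length two, and the new surfaces have total genus $\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the triangles that are glued. If $S$ has genus $\leq 1$,
then $\widehat H$ is $S^3$, a solid torus or $T^2\times I$. In this case $X$ is
arborescent by Lemma~\ref{l-handles} and (A2).

Otherwise $S$ has genus two, and the old surfaces are one torus or two tori. A
cycle of length one or two gives a simple closed curve $\gamma\subset R$ that
meets the cocore at most twice. We claim that $\gamma$ is essential in $S$. If
it crosses the cocore once, or twice in the same direction, then it is non-zero
in $H_1(H)$. In the remaining case two corners of $F$ lie at one vertex, as do
the corresponding corners of $F'$. The sides $e$ and $e'$ between these corners
are loops, and $\gamma$ is homotopic in $H$ to $e\,t\,e'^{-1}t^{-1}$, where $t$
runs across the 1-handle. Both loops are essential by Lemma~\ref{l-loops}, so
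this is non-trivial in $\pi_1(H)$, which is $\Z^2*\Z$ or $\Z^2*\Z^2$. The claim
follows. Now $H[\gamma]$ is arborescent by Lemma~\ref{l-onetorus}
or~\ref{l-twotori}, and so $X$ is arborescent by Lemma~\ref{l-handles} and (A2).

For (ii), if the corner graph is a forest then $R$ is a union of discs, and the
only new surface is a copy of $S$. Otherwise, being bipartite with three arcs,
the corner graph has a cycle of length two. The corresponding curve is
homologous in $H$ to $e-e'$, where $e$ and $e'$ are essential loops on different
old surfaces. It is therefore non-separating in $S$, and attaching a 2-handle
along it reduces the genus to one.
\end{proof}

\begin{corollary} \label{c-single}
Suppose that $X$ contains just one gluing. Suppose also that it has one old
surface with at most four triangles, or two old surfaces of which one has two
triangles and the other has at most four. Then $X$ is arborescent. In
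particular, every piece of a single step is arborescent.
\end{corollary}

\begin{proof}
We may assume that $S$ has genus two. The old surfaces are then one torus with
at most two vertices, or two tori with one vertex and at most two vertices
respectively. In either case the three arcs of the corner graph include a loop
or a parallel pair, and Lemma~\ref{l-one}(i) applies. For the last statement,
note that a single step never joins two components with four unglued faces each.
\end{proof}

\subsection{Double Steps} \label{s-double}

\begin{lemma} \label{l-double}
Every piece of a double step is arborescent.
\end{lemma}

\begin{proof}
Let the step glue $F_1$ to $F_2$ and $G_1$ to $G_2$, where $F_i$ and $G_i$ lie
in the boundary $\Sigma_i$ of the $i$th component. Each $\Sigma_i$ has four
triangles.

In the first three cases below we glue $F_1$ to $F_2$ first, and insert the
resulting intermediate surface $Y$, which has six triangles. This divides the
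pieces of the step into products and two \emph{half-pieces}, each containing one
gluing. The half-pieces meet along at most one component of $Y$. For if they met
along two, then both would be non-separating in $M$, whereas one of them is a
sphere by Lemma~\ref{l-one}(ii). By (A1) it is therefore enough to show that
each half-piece is arborescent.

\medskip\noindent
\emph{Case 1: Some $\Sigma_i$ is disconnected.} Its two components have two
triangles each. One of them is involved in the first gluing, and the other
survives as a component of $Y$. Corollary~\ref{c-single} applies to both
half-pieces.

\medskip
From here on we assume that $\Sigma_1$ and $\Sigma_2$ are connected.

\medskip\noindent
\emph{Case 2: Some $\Sigma_i$ is a sphere, say $\Sigma_2$.} The first half-piece
is arborescent by Lemma~\ref{l-one}(i). By Lemma~\ref{l-loops}, each triangle of
$\Sigma_2$ has three distinct vertices. So $Y$ is obtained from $\Sigma_1$ by
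replacing $F_1$ with a disc that has one interior vertex $z$.

If $Y$ is a sphere then Lemma~\ref{l-one}(i) applies to the second half-piece.
Otherwise $Y$ is a torus with two vertices besides $z$. No corner of $G_1$ lies
at $z$, and at most one corner of $G_2$ does. Two arcs of the second corner
graph therefore have all of their ends at the other two vertices. This gives a
cycle of length one or two, and Lemma~\ref{l-one}(i) applies again.

\medskip\noindent
\emph{Case 3: Both $\Sigma_i$ are tori, and the three arcs from one gluing
contain a cycle.} We take this gluing to be the first. By Lemma~\ref{l-one}, the
first half-piece is arborescent and $Y$ has total genus $\leq 1$. If $Y$ is
disconnected we finish with Corollary~\ref{c-single}, and if it is a sphere we
finish with Lemma~\ref{l-one}(i). Suppose then that $Y$ is a torus, which has
three vertices.

The first gluing completes no edge of $\tri$. Indeed, by Lemma~\ref{l-loops}
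each side of $F_1$ is joined in $\Sigma_1$ to a different triangle, and that
triangle is still unglued. So in the first half-piece every component of
$\partial R$ is a vertex circle of $Y$. The component of $R$ that contains the
cycle is planar and is not a disc, so it has at least two boundary circles.

We thus have two vertex circles of $Y$ that border a common region in the first
half-piece. By Lemma~\ref{l-forest} they cannot also border a common region in
the second. The second corner graph is therefore disconnected. Since it has
three nodes and three arcs, it contains a cycle of length one or two, and
Lemma~\ref{l-one}(i) applies.

\medskip\noindent
\emph{Case 4: Both $\Sigma_i$ are tori, and neither gluing alone gives a cycle.}
Here we treat the two gluings together, so that there is one piece $X$ with two
1-handles. Its corner graph $K$ is connected and bipartite, with two nodes on
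each side. Each gluing joins three of the four possible pairs of nodes, so some
pair is joined by an arc from each gluing. These two arcs form a curve
$\gamma_0\subset R$ that crosses each cocore once.

In $H[\gamma_0]$, join the two cocores by a rectangle that runs across the
2-handle. The result is a disc $D$ that exhibits $H[\gamma_0]$ as the boundary
connected sum of $\Sigma_1\times I$ and $\Sigma_2\times I$. Let $S'$ be the
genus two boundary component of $H[\gamma_0]$. A curve in $S$ that avoids the
attaching annulus of $\gamma_0$ meets $\partial D$ exactly where it meets the
two original cocores.

Since $R$ is planar, $\gamma_0$ cuts it into two subsurfaces $R_1$ and $R_2$,
which we regard as lying in $S'$. Each $R_i$ deformation retracts to the
subgraph $K_i\subset K$ formed by $\gamma_0$ and the arcs on that side. A simple
cycle of $K_i$ has at most four arcs. It can therefore be pushed to a simple
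closed curve in the interior of $R_i$ that meets $\partial D$ in at most four
points.

We claim that one of these curves is essential in $S'$. The simple cycles of a
graph normally generate its fundamental group. So if the claim failed, every
loop in $R_1\cup R_2$ would be null-homotopic in $S'$, and every component of
$\partial R$ would bound a disc in $S'$. By Lemma~\ref{l-handles}, $X$ would
then have a boundary component of genus two. This is impossible, because each of
its boundary components has at most four triangles.

Let $\gamma$ be such an essential curve. Then $H[\gamma_0][\gamma]$ is
arborescent by Lemma~\ref{l-twotori}, and so $X$ is arborescent by
Lemma~\ref{l-handles} and (A2).
\end{proof}

\subsection{Assembling the Pieces} \label{s-assemble}

We now cut $M$ only along the surfaces that occur between complete steps. It
remains to show that the pieces do not form a cycle. For this we compare the
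vertices on different boundary components of one piece.

\begin{lemma} \label{l-same}
Let $X$ be a piece of a step, and let $\Sigma$ and $\Sigma'$ be two of its
boundary components. If both are tori with two triangles, then their vertex
circles border the same region in $X$.
\end{lemma}

\begin{proof}
Consider the triangles of the old surfaces, counting each glued pair as one
triangle. There are at most five of these for a single step, and at most six for
a double step. The triangles of the new surfaces are among them. Each corner of
each triangle belongs to a region in $X$. Colour a corner black if it belongs to
the region that borders the vertex circle of $\Sigma$, and white otherwise.

Suppose the lemma is false. Then the two triangles of $\Sigma$ are entirely
black, and the two triangles of $\Sigma'$ are entirely white. Since $X$ is
connected, we can walk from a black triangle to a white triangle by crossing
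edges of the old surfaces. The first triangle $p$ on this walk that is not
entirely black has exactly two black corners. The last triangle $q$ that is not
entirely white has exactly one black corner. We have now found six distinct
triangles. So the step is a double step, and $p$ and $q$ are the only triangles
that carry both colours. Moreover, no triangle occurs twice in one old surface.

Let $\Sigma_0$ be an old surface that contains $p$. The two sides of $p$ with
ends of different colours are not joined to each other, by Lemma~\ref{l-loops}.
Hence $\Sigma_0$ also contains $q$. Now consider the sides with two black ends,
which are joined in pairs within $\Sigma_0$. The triangle $p$ has one of these,
$q$ has none, and each black triangle has three. So $\Sigma_0$ contains an odd
number of black triangles. As it has at most four triangles in all, it contains
exactly one. Two sides of this black triangle must then be joined to each other,
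contrary to Lemma~\ref{l-loops}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
Form a graph with a node for each piece and an arc for each component of each
surface $B(E_j)$. All of these surfaces are spheres or tori. All of the pieces
are arborescent, by Corollary~\ref{c-single} and Lemma~\ref{l-double}. By (A1)
it suffices to show that this graph is a tree.

Suppose it contains a cycle. Every surface on the cycle is non-separating in
$M$. If a component of a partial triangulation has connected boundary, then that
boundary separates $M$. So each surface on the cycle is a proper part of a
boundary with four triangles, and therefore has two triangles. It is not a
sphere, since $M$ is irreducible. Hence it is a torus with a single vertex
circle.

By Lemma~\ref{l-same}, the vertex circles of any two consecutive tori border a
common region in the piece between them. These circles and regions form a cycle,
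which contradicts Lemma~\ref{l-forest}.
\end{proof}

\section{Constructing Triangulations} \label{s-construct}

We turn now to upper bounds. The constructions here use the layered
triangulations of Jaco and Rubinstein \cite{jr-layered} and the prism
constructions of Husz\'ar and Spreer \cite{hs}. We claim no novelty for these
techniques, and include the details so that our classification is complete.

To \emph{layer} on a boundary edge is to attach a new tetrahedron along the two
triangles that meet this edge. This flips the edge without changing the
manifold. Any two one-vertex triangulations of a closed orientable surface are
related by flips, up to isotopy \cite{hatcher-flips}.

We triangulate the prism $[012]\times I$ with the tetrahedra $t_1=[0120']$,
$t_2=[120'1']$ and $t_3=[20'1'2']$, where primes denote vertices at the top. The
bottom face belongs to $t_1$ and the top face to $t_3$. The lower and upper
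triangles above the sides $01$, $12$ and $02$ belong to $(t_1,t_2)$,
$(t_2,t_3)$ and $(t_1,t_3)$ respectively. These triangulations agree whenever
two sides are identified in an order-preserving way.

\begin{defn}[Block]
A \emph{block} is a triangulated 3-manifold whose boundary is a torus with two
triangles. Its \emph{width} is the treewidth of its face pairing graph, with one
extra arc added between the tetrahedra that carry the two boundary faces.
\end{defn}

Let $Q$ denote the torus with one hole.

\begin{lemma} \label{l-trees}
A closed arborescent manifold has treewidth $\leq 2$. A closed manifold formed
by gluing copies of $D^2\times S^1$, $P\times S^1$ and $Q\times S^1$ along a
tree has treewidth $\leq 4$.
\end{lemma}

\begin{proof}
Take two graphs of treewidth $\leq k$, where $k\geq 2$, with arcs $u_1v_1$ and
$u_2v_2$ respectively. Replace these arcs by $u_1u_2$ and $v_1v_2$. The new
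graph has treewidth $\leq k$, since we can join the two tree decompositions
through the bags $\{u_1,v_1,u_2\}$ and $\{v_1,u_2,v_2\}$. It follows that gluing
two blocks of width $\leq k$ gives a closed triangulation of treewidth $\leq k$.
It also follows that layering on such a block keeps its width $\leq k$. By
layering, we can give a block any one-vertex boundary triangulation we wish.

We show by induction that a tree of pieces with just one unglued torus can be
triangulated as a block of the required width. For $D^2\times S^1$ we use the
one-tetrahedron solid torus.

For $Q\times S^1$, form $Q$ from triangles $u$, $v$ and $w$ whose sides
$(01,12,02)$ are labelled $(a,b,d)$, $(b,a,e)$ and $(c,e,d)$ respectively. Take
a prism over each triangle, and glue its top to its bottom. The tetrahedra
$u_1,u_2,u_3$ then form a triangle in the face pairing graph, as do the $v_i$
and the $w_i$. The other arcs are
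\[ u_1v_2,\quad u_2v_3,\quad u_2v_1,\quad u_3v_2,\quad u_1w_1,\quad u_3w_3,
   \quad v_1w_2,\quad v_3w_3, \]
and the extra arc is $w_1w_2$. With $U=\{u_1,u_3,v_1,v_3\}$, the path of bags
\[ \{w_1,w_2,w_3,u_1,v_1\},\quad U\cup\{w_3\},\quad U\cup\{u_2\},\quad
   U\cup\{v_2\} \]
shows that this block has width $\leq 4$.

For $P\times S^1$, take a single prism and glue its top to its bottom. Its
boundary consists of three annuli. With one extra arc for each annulus, its
graph is a triangle with doubled arcs, which has treewidth two. Attach blocks to
two of the annuli, in each case identifying the two boundary circles of the
annulus with a single edge of the block. The base triangle has its three
vertices identified, and together with collars from the two blocks it forms a
copy of $P$. We therefore obtain the union of $P\times S^1$ and the two blocks,
with the third annulus as its boundary torus. Any gluing maps can be realised by
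layering on the two blocks beforehand, and the first paragraph bounds the width.
This completes the induction.

To triangulate a closed tree of pieces, cut it along one torus and glue together
the two resulting blocks. Finally, a connected sum of closed tree manifolds is
again a tree manifold. Indeed, each summand has a solid torus as a leaf, and the
connected sum of two solid tori is obtained by filling $P\times S^1$ along a
fibre.
\end{proof}

This completes the proof of Theorem~\ref{t-main}. For the applications we need
one further upper bound.

\begin{lemma} \label{l-four}
If $M$ is a torus bundle over the circle, or has Heegaard genus two, then
$\tw(M)\leq 4$.
\end{lemma}

\begin{proof}
For a torus bundle, triangulate $T^2\times I$ using prisms over triangles $u$
and $v$ with sides $(a,b,d)$ and $(b,a,d)$. Layer tetrahedra $s_1,\ldots,s_k$
onto the top, with $k\geq 1$, and glue the result to the bottom so as to realise
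the monodromy. With $U$ as before, we use the bags $U\cup\{u_2\}$,
$U\cup\{v_2\}$, $U\cup\{s_k\}$ and $\{u_3,v_3,s_1,s_k\}$, followed by the bags
$\{s_i,s_{i+1},s_k\}$.

Now suppose that $M$ has Heegaard genus two. Each handlebody has a triangulation
with four tetrahedra whose boundary has one vertex, nine edges and six triangles
\cite{jr-layered}. Call a tetrahedron \emph{exposed} if it has a boundary face.
Call a boundary edge \emph{held} if both of its triangles belong to one
tetrahedron, and call two edges \emph{independent} if they share no triangle. At
the start at most four tetrahedra are exposed and some edge is held.

We layer only on edges that are independent of a held edge. At most four
tetrahedra are then exposed afterwards, so each layering extends a path
decomposition by one bag of size $\leq 5$. If $p$ is held and $q$ is independent
of $p$, then layering twice at $q$ restores the boundary triangulation and
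leaves both $p$ and $q$ held. Each of the nine edges is independent of at least
four others, so the independence graph is connected. We can therefore arrange to
hold any edge, to perform any flip, and to finish with any two independent edges
held.

Do this for both handlebodies, so that their boundary triangulations match and
the same two independent edges are held. The six triangles now fall into four
groups, each of which belongs to a single tetrahedron on each side. We join the
two path decompositions by exchanging these tetrahedra one group at a time,
using bags of size $\leq 5$.
\end{proof}

\section{Treewidth Results} \label{s-results}

Combining Theorem~\ref{t-main} with the classification of treewidth at most one
in \cite{hs}, we obtain the following.

\begin{corollary}
No closed orientable 3-manifold has treewidth three. Such a manifold has
treewidth two if and only if it is arborescent, has Heegaard genus at least two,
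and is not $\mathrm{SFS}(S^2:(2,1),(2,1),(2,-1))$.
\end{corollary}

To apply this we must recognise manifolds that are not arborescent. The next
lemma is a standard reduction for graph manifolds. For the facts about Seifert
fibred spaces used in this section, see \cite{hatcher-notes}.

\begin{lemma} \label{l-recognise}
A closed irreducible arborescent manifold $M$ can be cut along a possibly empty
family of disjoint separating incompressible tori into Seifert fibred spaces
with planar bases.
\end{lemma}

\begin{proof}
Since $M$ is irreducible, it is a tree manifold. Among all families of disjoint
separating tori that cut $M$ into Seifert fibred spaces with planar bases,
choose one with the fewest tori. If some torus is compressible, then some piece
has compressible boundary and so is a solid torus $W$. Let $N$ be the adjacent
piece.

If the meridian of $W$ is not a fibre of $N$, then the fibration extends over
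$W$ and we can discard a torus. Otherwise $N\cup W$ is a connected sum of lens
spaces and solid tori, with one solid torus for each remaining boundary
component of $N$. This expresses $M$ as a connected sum of manifolds that have
smaller families of tori, and by irreducibility $M$ is one of these summands.
Both cases contradict our choice.
\end{proof}

\begin{theorem}
Let $M$ be a closed orientable 3-manifold.
\begin{enumerate}[(i)]
\item If $M$ is hyperbolic, then $\tw(M)\geq 4$.
\item If $M$ has Heegaard genus two, then $\tw(M)\leq 2$ when $M$ is
arborescent, and $\tw(M)=4$ otherwise.
\item If $M$ is Seifert fibred, then $\tw(M)=4$ when the base is an orientable
surface of positive genus, and $\tw(M)\leq 2$ otherwise.
\item If $M$ has Sol geometry, then $\tw(M)=4$ when $M$ is a torus bundle, and
$\tw(M)=2$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
A closed hyperbolic manifold is irreducible, has no incompressible torus and is
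not Seifert fibred. So (i) follows from Lemma~\ref{l-recognise} and
Theorem~\ref{t-main}. Part (ii) follows from Theorem~\ref{t-main} and
Lemma~\ref{l-four}.

For (iii), planar and non-orientable bases are covered by (A3), and this case is
due to Husz\'ar and Spreer \cite{hs}. Suppose the base is orientable of positive
genus. Cutting it along separating curves into copies of $P$, copies of $Q$ and
discs with at most one cone point, we find that $\tw(M)\leq 4$ by
Lemma~\ref{l-trees}.

Such a manifold is irreducible, and its horizontal surfaces are non-separating.
Any family of disjoint separating incompressible tori can therefore be made
vertical, whereupon some complementary piece still has a base of positive genus.
By the uniqueness theorem for Seifert fibrations, whose exceptions involve only
planar and non-orientable bases, this piece has no fibration with a planar base.
Hence $M$ is not arborescent by Lemma~\ref{l-recognise}, and $\tw(M)=4$.

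For (iv), a Sol torus bundle is irreducible and is not Seifert fibred, and its
only incompressible torus is the non-separating fibre. It has treewidth four by
Lemma~\ref{l-recognise}, Theorem~\ref{t-main} and Lemma~\ref{l-four}. Any other
Sol manifold is the union of two twisted $I$-bundles over the Klein bottle. It
is arborescent by (A1) and (A3), and it does not appear in the list for
treewidth at most one.
\end{proof}

In particular, the 3-torus has treewidth four. So does every closed orientable
hyperbolic manifold of Heegaard genus two, including the Weeks manifold and all
hyperbolic surgeries on the figure eight knot. The bound in (i) is therefore
sharp.

We have not treated non-orientable manifolds, where the surfaces $B(E)$ may
include Klein bottles and projective planes. The classification at treewidth
four also remains open.

\end{document}
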